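\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\mm}{\mathbf{m}}
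\newcommand{\hH}{\widehat{H}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tate}{\mathrm{Tate}_p}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Basic cycles on splitting models]{Basic cycles on splitting models via the Lefschetz trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of van den Hove's theorem on the basic locus of splitting models of Shimura varieties, including its generic cases of the Tate conjecture.
We find the irreducible components of the basic locus using Lang's theorem.
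We then pair them with explicit cohomology classes, and bound the rank of this pairing by one application of the Lefschetz trace formula.
We also correct the levels appearing in the theorem when the very special parahorics are not all conjugate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to the Tate conjecture, the special fiber of a Shimura variety should often contain many more algebraic cycles than its generic fiber.
At primes of good reduction, Xiao--Zhu \cite{XZ} found such cycles among the irreducible components of the basic locus.
Van den Hove \cite{vdH} extended their results to certain primes of bad reduction, by working on the splitting models of Pappas--Rapoport \cite{PR05}.
Both proofs pass through a functor from coherent sheaves on a stack of Langlands parameters to a category of correspondences between local shtukas.
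Our aim is to prove the main theorem of \cite{vdH} without this machinery.
The case of good reduction is reproved along the way.

\subsection{The main theorem}\label{ss:main}

Let $p$ be an odd prime and let $\ell\neq p$.
Let $(\IG,\mathbb{X})$ be a Shimura datum of Hodge type with Hodge cocharacter $\mu$, and put $G=\IG_{\IQ_p}$.
We assume that $G$ is \emph{essentially unramified}: $G_{\ad}=\prod_i\Res_{F_i/\IQ_p}H_i$ with each $H_i$ unramified.
Let $K=K_pK^p$, with $K_p$ very special and $K^p$ sufficiently small.
We keep the standing hypotheses of \cite[\S9.1]{vdH} on integral models.
Thus $K_p$ comes from a connected Bruhat--Tits stabilizer, the canonical model has a local model diagram, and the datum is strongly admissible \cite{KZ} or of PEL type in the sense of \cite[\S2.1]{vdH}.
The smoothness of the crystalline period map, which is also assumed there, will not be needed.

Let $\Sh^{\spl}\to\Sh^{\can}$ be the perfected geometric special fibers of the splitting and canonical models, and $Z^{\spl}\to Z^{\can}$ their basic loci.
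The splitting model is smooth of relative dimension $2r$, where $r=\langle\rho,\mu\rangle$.
Let $I$ be the inertia group of $\IQ_p$.
Let $V_{\mu^*}$ and $V_{\mu_I^*}$ be the irreducible representations of $\widehat G$ and $\widehat G^I$ with highest weights $\mu^*$ and $\mu_I^*$.
A superscript $\Tate$ denotes the sum of the weight spaces for those weights of $\widehat G^I$ whose Frobenius norm is a central cocharacter of $G$.

\begin{thm}\label{main}
Assume that the center of $G$ is connected and that $V_{\mu^*}^{\Tate}\neq0$.
Let $\IG'$ be the inner form of $\IG$ that agrees with $\IG$ over $\IA_f$ and is compact modulo center over $\mathbb{R}$.
For a very special parahoric $K'\subset G(\IQ_p)$, put $\Aa(K')=C(\IG'(\IQ)\backslash\IG'(\IA_f)/K'K^p,\Ql)$.
\begin{enumerate}
\item Both $Z^{\spl}$ and $Z^{\can}$ have pure dimension $r$.
There are sets $\Pp\supseteq\Pp^{\can}$ indexing the Mirkovi\'c--Vilonen bases of $V_{\mu^*}^{\Tate}$ and $V_{\mu_I^*}^{\Tate}$, very special parahorics $K_\gamma$ for $\gamma\in\Pp$, and isomorphisms of modules over the Hecke algebra $\Hh_K$
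\[
\rH^{\mathrm{BM}}_{2r}(Z^{\spl})\cong\bigoplus_{\gamma\in\Pp}\Aa(K_\gamma),\qquad
\rH^{\mathrm{BM}}_{2r}(Z^{\can})\cong\bigoplus_{\gamma\in\Pp^{\can}}\Aa(K_\gamma),
\]
under which pushforward is the projection.
If the very special parahorics of $G(\IQ_p)$ are conjugate, these modules are $\Aa(K_p)\otimes V_{\mu^*}^{\Tate}$ and $\Aa(K_p)\otimes V_{\mu_I^*}^{\Tate}$.
\item Let $\pi_f=\pi_p\pi^p$ be an irreducible $\Hh_K$-module such that the Satake parameter of $\pi_p$ is general (Definition~\ref{general}).
Then the cycle class map
\[
\cl\colon\rH^{\mathrm{BM}}_{2r}(Z^{\spl})\to\rH^{2r}_c(\Sh^{\spl},\Ql(r))
\]
is injective on the $\pi_f$-isotypic part.
\item Suppose that the Shimura variety is a compact unitary one attached to a division algebra, and that $p$ is a split place, as in \cite[Theorem 1.1]{SS}.
Let $\pi^p$ be an irreducible $\Hh_{K^p}$-module.
Assume that $\pi_p$ has a strongly general parameter (Definition~\ref{strong}) whenever $\pi_p\pi^p$ occurs in $\Aa(K_p)$.
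Then the $\pi^p$-isotypic part of $\cl$ is an isomorphism onto the space of $\pi^p$-isotypic Tate classes.
\end{enumerate}
\end{thm}

In (1), the Hecke algebras of $K_\gamma$ and $K_p$ are identified by conjugation in $G_{\ad}(\IQ_p)$.

\begin{rmk}
We compare this statement with \cite{vdH}.
\begin{enumerate}
\item Theorem~\ref{main} is \cite[Theorems 1.1 and 9.15]{vdH}, with one correction.
There, part (1) has $K_p$ in place of every $K_\gamma$, on the grounds that a connected center makes all very special parahorics conjugate; see \cite[proof of Corollary 6.12]{vdH} and \cite[\S1.2]{XZ}.
When they are conjugate, as in the situation of (3), the two statements agree.
They need not be, and Example~\ref{counter} shows that the formula with $K_p$ can then be false.
Parts (2) and (3) need no change.
\item The Jacquet--Langlands transfer of \cite[Theorem 1.3]{vdH} is a separate result, which we neither use nor reprove.
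\end{enumerate}
\end{rmk}

\subsection{Components and intersection numbers}

The basic locus is uniformized by a variety $X$ of chains $(x_0,\dots,x_n)$ in an affine Grassmannian, with minuscule steps and $x_n=\sigma x_0$.
Recording the Schubert cell of each $x_i$ cuts $X$ into smooth pieces of dimension $r$.
From this we deduce that the top cycles on $X$ form $N=\dim V_{\mu^*}^{\Tate}$ copies of the universal spherical module (Theorem~\ref{components}).

To a morphism $b$ in the Satake category we attach cohomology classes $\eta_b$, which make sense on the whole Shimura variety.
To a morphism $a$ we attach a cycle $z_a$ on $X$.
Their pairing is a Hecke operator.
By the trace formula, its value at a Satake parameter $s$ is, up to a power of $p$, the pairing of a vector in $V_{\mu^*}$ with a vector in the dual space (Proposition~\ref{formula}).
These vectors span the invariants of the centralizer of $s$, so the pairing has rank $N$ when $s$ is general.
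As there are only $N$ families of components, the $\eta_b$ detect all of them.

In particular, we never have to identify the cycles $z_a$, nor to compare them with the classes $\eta_b$.

\begin{rmk}
The argument relates to earlier work as follows.
\begin{enumerate}
\item The idea that the intersection numbers are pairings of vector-valued twisted class functions is due to Xiao--Zhu, as is the idea of combining Satake cycles with Frobenius.
Our $z_a$ and $\eta_b$ are modeled on the correspondences of \cite[\S6]{XZ}.
Computing intersections with the graph of Frobenius by a trace formula follows Yun--Zhang \cite{YZ}; see also \cite{Wang}.
Lemma~\ref{span} is a classical argument going back to Kostant \cite{Kos}.
\item Our strata are variants of the varieties in \cite[\S4.4]{XZ}, and minimal paths play the role of the minimal coweights chosen there.
Sequences of minuscule coweights are also used by Nie \cite{Nie}.
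Components and their stabilizers are known in greater generality \cite{Nie,HZZ}, and \cite{vdH} appeals to those results. We prove the case we need directly.
\item We dispense with the categories of correspondences on local shtukas, exotic Hecke correspondences, the comparison with fundamental classes, and the freeness and determinant theorems of \cite{XZ19}.
We share two global inputs with \cite{vdH}, both stated in \S\ref{s:global}: uniformization for the canonical model and, for (3) only, the cohomology of the generic fiber.
\end{enumerate}
\end{rmk}

\subsection{Outline}

The components of $X$ are determined in \S\ref{s:components}, and the pairing is computed in \S\ref{s:pairing}.
These two sections are local.
Theorem~\ref{main} is deduced in \S\ref{s:global}.

\subsection{Notation}

Varieties are perfect and defined over $k=\overline{\IF}_p$; smoothness and properness are meant up to perfection.
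Coefficients are $\Ql$, and $\rH_i$ denotes Borel--Moore homology.
We fix $\sqrt p$, and usually omit Tate twists.
The fundamental class of an irreducible perfect variety is defined up to a power of $p$; any choice is invariant under automorphisms of finite order.

Let $H=\prod_i\Res_{\Oo_{F_i}/\IZ_p}H_i$, where $H_i$ is an adjoint reductive group of classical type over $\Oo_{F_i}$.
Choose opposite Borel subgroups $B=TU$ and $B^-$.
Let $\bar H$ be the reductive quotient of $H_{\IF_p}$.
The roots, the Weyl group $W$, the half-sum $\rho$ and the coweight lattice $\Lambda$ are those of $\bar H_k$.
Let $\Gr=LH/L^+H$ be the Witt vector affine Grassmannian, with base point $o$ and Frobenius $\sigma$.
Over $k$, it is a product of affine Grassmannians of split groups.
Uniformizers of the $F_i$ give elements $\varpi^\nu$ for $\nu\in\Lambda$, with $\sigma(\varpi^\nu)=\varpi^{\sigma\nu}$.
Put
\[
\Gr_\nu=L^+H\varpi^\nu o,\qquad S_\nu=LU\varpi^\nu o,\qquad J=H(\IQ_p),\qquad J_0=H(\IZ_p),\qquad \Vv=J/J_0=\Gr^\sigma .
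\]

A \emph{type} $\bi=(\lambda_1,\dots,\lambda_n)$ is a sequence of dominant minuscule coweights, zero being allowed.
Juxtaposition of types denotes concatenation.
A \emph{chain} of type $\bi$ is a tuple $(x_0,\dots,x_n)$ in $\Gr$ with $(x_{j-1},x_j)\in LH\cdot(o,\varpi^{\lambda_j}o)$.
The chains with $x_0=o$ form a smooth projective variety $Y_\bi$ of dimension $d_\bi=\sum_j\langle2\rho,\lambda_j\rangle$, with endpoint map $e\colon Y_\bi\to\Gr$.

Let $\hH\supset\hT$ be the dual group of $\bar H$, which is simply connected.
Let $\phi$ be its pinned automorphism with $\lambda\circ\phi=\sigma\lambda$ for $\lambda\in\Lambda$, and put $V_\bi=\bigotimes_jV_{\lambda_j}$.
Finally, fix a type $\mm=(\mu_1,\dots,\mu_n)$, and put
\[
|\mm|=\sum_i\mu_i,\qquad r=d_\mm/2,\qquad V=V_\mm,\qquad V^0=V^{\hT^\phi}=\bigoplus_{\lambda\in(\sigma-1)\Lambda}V(\lambda),\qquad N=\dim V^0 .
\]
We assume $N>0$.

\section{Components of splitting affine Deligne--Lusztig varieties}\label{s:components}

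In this section we describe the irreducible components of
\[
X=\{\text{chains }(x_0,\dots,x_n)\text{ of type }\mm\text{ with }x_n=\sigma x_0\},\qquad
X^{\can}=\{go\mid g^{-1}\sigma(g)o\in\Gr_{\leq|\mm|}\}.
\]
The group $J$ acts on both, and $x\mapsto x_0$ is an equivariant map $X\to X^{\can}$.

\subsection{The stratification by paths}

\begin{dfn}
A \emph{path} is a sequence $\gamma=(\nu_0,\dots,\nu_n)$ of dominant coweights with $\nu_n=\sigma\nu_0$, whose steps $\lambda_i=\nu_i-\nu_{i-1}$ lie in $W\mu_i$.
It is \emph{minimal} if each $\sigma$-orbit of simple roots contains a root orthogonal to some $\nu_i$.
We write $\Pp$ for the set of minimal paths.
\end{dfn}

The fundamental coweights form a $\sigma$-stable basis of $\Lambda$.
Hence every path is uniquely a translate $\gamma+\xi$, with $\gamma\in\Pp$ and $\xi\in\Lambda^\sigma$ dominant.
Likewise, a tuple $(\lambda_i)\in\prod_iW\mu_i$ with sum in $(\sigma-1)\Lambda$ is the sequence of steps of exactly one minimal path.
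So $\Pp$ indexes the basis of $V^0$ given by tensor products of weight vectors, and $|\Pp|=N$.

For a path $\gamma$, put $X(\gamma)=\{x\in X\mid x_i\in\Gr_{\nu_i}\text{ for all }i\}$.
It contains the point $x^\gamma=(\varpi^{\nu_i}o)_i$.

\begin{lem}\label{strata}
The $X(\gamma)$ partition $X$.
Each is smooth of pure dimension $r$, and $J_0$ permutes its connected components transitively.
\end{lem}

\begin{proof}
Let $\nu$ be dominant.
The endpoints of the chains of type $(\mu_i)$ starting at $\varpi^\nu o$ form the flag variety $\varpi^\nu\Gr_{\mu_i}$.
The stabilizer of $\varpi^\nu o$ in $L^+H$ acts on it through the standard parabolic of $\bar H$ with Weyl group $W_\nu$.
So each orbit contains a point $\varpi^{\nu+\lambda}o$, with $\lambda\in W\mu_i$ dominant for $W_\nu$.
As $\mu_i$ is minuscule, $\nu+\lambda$ is dominant.
This proves the first claim.
It also shows that for $x\in X(\gamma)$, each pair $(x_{i-1},x_i)$ is $L^+H$-conjugate to $(x^\gamma_{i-1},x^\gamma_i)$.

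Let $\sH$ be a finite-dimensional jet group through which $L^+H$ acts on all $\Gr_{\nu_i}$.
Let $\sH_i\subset\sH$ be the stabilizer of $x_i^\gamma$, which is connected.
Consider
\[
\widetilde X=\Big\{(g,q_0,\dots,q_n)\in\sH\times\prod_i\sH_i\ \Big|\ g^{-1}\sigma(g)=q_0\cdots q_n\Big\}.
\]
By Lang's theorem, this is an $\sH(\IF_p)$-torsor over $\prod_i\sH_i$.
Hence it is smooth, and $J_0$ is transitive on its components.
Put $h_i=gq_0\cdots q_{i-1}$.
Then $x_i=h_ix_i^\gamma$ defines a map $\widetilde X\to X(\gamma)$.
Its fiber over $x$ is the set of tuples $(h_i)$ with $h_0x_0^\gamma=x_0$ and $h_i(x^\gamma_{i-1},x^\gamma_i)=(x_{i-1},x_i)$ for $i\geq1$.
By the first paragraph, the map is a torsor under $\sH_0\times\prod_{i\geq1}(\sH_{i-1}\cap\sH_i)$.
So $X(\gamma)$ is smooth, $J_0$ is transitive on its components, and its dimension is
\[
\sum_{i=1}^n\dim\frac{\sH_i}{\sH_{i-1}\cap\sH_i}
=\sum_{i=1}^n\#\{\alpha>0\mid\langle\alpha,\lambda_i\rangle=-1\}
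=\sum_{i=1}^n\langle\rho,\mu_i-\lambda_i\rangle
=r-\langle\rho,\sigma\nu_0-\nu_0\rangle=r.\qedhere
\]
\end{proof}

\begin{lem}\label{connected}
If $\gamma$ is minimal, then $X(\gamma)$ is connected.
\end{lem}

\begin{proof}
Let $J_\gamma\subset J_0$ be the stabilizer of the component through $x^\gamma$.
We must show that $J_\gamma=J_0$.

We first check that $J_\gamma$ surjects onto $\bar H(\IF_p)$.
By the description of $\widetilde X$, it is enough that the Lang cover of $\bar H$ stays connected after pullback along the product map $\prod_i\sH_i\to\bar H$.
Since $\prod_i\sH_i$ is connected, we may check this over any nonempty subvariety.

The group $\sH_i$ maps onto the parabolic $\bar B^-W_{\nu_i}\bar B^-$, with connected kernel.
By minimality, there are $c_i\in W_{\nu_i}$ such that $c=c_0\cdots c_n$ is a reduced product containing exactly one simple reflection from each $\sigma$-orbit.
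Take as subvariety the preimage of $\prod_i\bar B^-c_i\bar B^-$.
It is a fibration over $\bar B^-c\bar B^-$ with connected fibers.
The Lang cover of $\bar B^-c\bar B^-$ is a $\bar B^-$-torsor over the Deligne--Lusztig variety of $c$.
That variety is irreducible because $c$ lies in no proper $\sigma$-stable standard parabolic subgroup of $W$; see \cite{Lus} or \cite{BR}.
The surjectivity follows.

As the $\nu_i$ are dominant, $B^-(\IZ_p)$ fixes $x^\gamma$, and so lies in $J_\gamma$.
The preimage in $J_0$ of the big cell of $\bar H(\IF_p)$ is a single $B^-(\IZ_p)$-double coset.
It meets $J_\gamma$, hence is contained in $J_\gamma$.
Therefore $J_\gamma$ contains the kernel of $J_0\to\bar H(\IF_p)$, and $J_\gamma=J_0$.
\end{proof}

\subsection{Irreducible components}

For any path $\gamma$, let $C_\gamma$ be the closure of the component of $X(\gamma)$ through $x^\gamma$.
It is a projective variety.
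For dominant $\nu$, let $O_\nu=L^+U\varpi^\nu o$.
This is open in $\Gr_\nu$, and $\varpi^\xi O_\nu\subset O_{\nu+\xi}$ for dominant $\xi$.

\begin{thm}\label{components}
The variety $X$ has pure dimension $r$, and $(\gamma,gJ_0)\mapsto gC_\gamma$ is a bijection $\Pp\times\Vv\to\Irr X$.
\end{thm}

\begin{proof}
By Lemma~\ref{strata}, $X$ has pure dimension $r$, and $\Irr X$ is the disjoint union of the orbits $J_0C_\gamma$ over all paths $\gamma$.
Let $\xi\in\Lambda^\sigma$ be dominant.
Then $\varpi^\xi$ sends $x^\gamma$ to $x^{\gamma+\xi}$, and maps its open neighborhood $X(\gamma)\cap\prod_iO_{\nu_i}$ into $X(\gamma+\xi)$.
Comparing dimensions gives $\varpi^\xi C_\gamma=C_{\gamma+\xi}$.

The map in the statement is well defined by Lemma~\ref{connected}.
It sends $\{\gamma\}\times J_0\varpi^\xi o$ onto $J_0C_{\gamma+\xi}$.
By the Cartan decomposition, it is surjective, distinct $\gamma\in\Pp$ give distinct $J$-orbits, and $gC_\gamma=C_\gamma$ forces $g\in J_0$.
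\end{proof}

Let $X^\circ\subset X^{\can}$ be the open subset where $g^{-1}\sigma(g)o\in\Gr_{|\mm|}$.
The map $e\colon Y_\mm\to\Gr_{\leq|\mm|}$ is proper, surjective, and an isomorphism over $\Gr_{|\mm|}$.
Hence $X\to X^{\can}$ is proper, surjective, and an isomorphism over $X^\circ$.
Let $\Pp^{\can}\subset\Pp$ consist of those $\gamma$ for which the image of $C_\gamma$ meets $X^\circ$.

\begin{prop}\label{canonical}
The subset $X^\circ$ is dense in $X^{\can}$.
Thus the $gC_\gamma$ with $\gamma\in\Pp^{\can}$ map birationally onto the distinct components of $X^{\can}$, and the other components of $X$ have images of dimension less than $r$.
Moreover, $\Pp^{\can}$ indexes the Mirkovi\'c--Vilonen basis of $\bigoplus_{\lambda\in(\sigma-1)\Lambda}V_{|\mm|}(\lambda)$.
\end{prop}

\begin{proof}
Fix $\lambda\in(\sigma-1)\Lambda$.
By \cite[\S2.2]{Zhu}, $S_\lambda\cap\Gr_{|\mm|}$ is dense in $S_\lambda\cap\Gr_{\leq|\mm|}$, and its components index the Mirkovi\'c--Vilonen basis of $V_{|\mm|}(\lambda)$.
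Choose $\nu$ sufficiently dominant with $\sigma\nu-\nu=\lambda$.
For $u\in L^+U$ put $g=u\varpi^\nu$, and consider the maps
\[
u\mapsto go\in O_\nu,\qquad u\mapsto g^{-1}\sigma(g)o\in\varpi^{-\nu}O_{\sigma\nu}\subset S_\lambda .
\]
Both are open and surjective, the second by Lang's theorem.
The target of the second contains $S_\lambda\cap\Gr_{\leq|\mm|}$.
The pairs $X^\circ\subset X^{\can}$ and $\Gr_{|\mm|}\subset\Gr_{\leq|\mm|}$ have the same preimages in $L^+U$.
So $X^\circ\cap O_\nu$ is dense in $X^{\can}\cap O_\nu$.
Every point of $\Gr$ is moved into such an $O_\nu$ by some $\varpi^\xi\in J$, which proves the density.

Now let $\gamma$ be a path with $\nu_0=\nu$, and put $Y(\gamma)=\{y\in Y_\mm\mid y_i\in S_{\nu_i-\nu_0}\text{ for all }i\}$.
These sets partition $e^{-1}(S_\lambda)$.
Each is an iterated affine bundle of dimension $\sum_i\langle\rho,\mu_i+\lambda_i\rangle=r$.
So those whose image meets $\Gr_{|\mm|}$ are in bijection with the components of $S_\lambda\cap\Gr_{|\mm|}$.
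As $\nu$ is sufficiently dominant, $g$ identifies the fiber of $Y(\gamma)$ over $g^{-1}\sigma(g)o$ with the fiber of $X(\gamma)$ over $go$.
Hence the image of $Y(\gamma)$ meets $\Gr_{|\mm|}$ if and only if the minimal translate of $\gamma$ lies in $\Pp^{\can}$.
\end{proof}

\section{Intersection numbers via the trace formula}\label{s:pairing}

Let $\Hh_{\ad}=\End_J\Ql[\Vv]$ be the spherical Hecke algebra, and let $M$ be the space of $r$-cycles on $X$ with proper support.
After fixing a fundamental class on each $C_\gamma$ with $\gamma\in\Pp$, Theorem~\ref{components} gives
\begin{equation}\label{free}
M\cong\Ql[\Vv]^{\oplus N}.
\end{equation}
In this section we construct maps $M\to\Ql[\Vv]$ from cohomology classes, and show that they have full rank at general parameters.

\subsection{Recollections on the Satake equivalence}\label{ss:satake}

Fix a fundamental class on each minuscule $\Gr_\lambda$.
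Since $L^+H$ is connected, this orients every bundle $\pi$ of chains of a given type, compatibly with concatenation.
We thus have maps $\pi^*$ on homology and $\pi_*$ on cohomology.
A section $\iota$ of $\pi$ has a cohomology class $[\iota]$ with supports in its image. It commutes with base change and satisfies
\begin{equation}\label{section}
[\iota]\cap\pi^*w=\iota_*w.
\end{equation}
Let $\Gamma_\bi$ be the class of the graph of $\sigma$, viewed as a section of $Y_\bi\times Y_{\sigma\bi}\to Y_\bi$.
We denote the pullback of a cohomology class by the same symbol.

We use the geometric Satake equivalence \cite{Zhu} in the following form.
\begin{enumerate}
\item[(S1)] The sheaf $e_*\Ql[d_\bi]$ corresponds to $V_\bi=\rH^*(Y_\bi)$.
The weight space $V_\bi(\nu)$ is $\rH_c^*(e^{-1}S_\nu)$, which lies in degree $d_\bi+\langle2\rho,\nu\rangle$.
\item[(S2)] Base change gives $\Hom_{\hH}(V_\bi,V_\bj)=\rH_{d_\bi+d_\bj}(Y_\bi\times_{\Gr}Y_\bj)$, which is spanned by irreducible components.
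Composition is composition of correspondences.
Tensoring with an identity on the right pulls a cycle back along the bundle of chains issuing from the common endpoint.
Tensoring with an identity on the left takes the twisted product of the corresponding variety of chains with the cycle.
See \cite[\S4]{FKK} and \cite[\S2]{ZhuCDM}.
\item[(S3)] Let $\Phi\colon V_{\sigma\bi}\to V_\bi$ be $p^{-j}\sigma^*$ on $\rH^{2j}$.
Then $\Phi$ is compatible with tensor products, and $\Phi h=\phi(h)\Phi$ for $h\in\hH$.
Indeed, $\sigma^*$ induces an automorphism of $\hH$ preserving the torus and the Borel, by transport of structure.
The pinning is cup product with the Chern class of an ample line bundle defined over $\IF_p$, and this commutes with $\Phi$.
See \cite[\S\S5.3, 5.5]{ZhuIntro} and \cite[\S3.5]{XZ}.
\end{enumerate}

A \emph{parameter} is an element $s=t\phi$ with $t\in\hT$.
We view $f\in\Hh_{\ad}$ as a $J_0$-invariant function on $\Vv$.
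By the Satake isomorphism, the characters of $\Hh_{\ad}$ are the maps
\[
f\mapsto\widehat f(s)=\sum_{\nu\in\Lambda^\sigma}p^{-\langle\rho,\nu\rangle}\nu(t)\sum_{y\in S_\nu\cap\Vv}f(y).
\]

Let $u\in\Hom_{\hH}(V_\bi,V_{\sigma\bi})$.
The graph of $\sigma$ meets $Y_\bi\times_{\Gr}Y_{\sigma\bi}$ in $e^{-1}(\Vv)$, so $\Gamma_\bi\cap u\in\rH_0(e^{-1}\Vv)$.
Let $f_u(y)$ be the degree of its part over $y\in\Vv$.
Then $f_u\in\Hh_{\ad}$.

\begin{lem}\label{lefschetz}
We have $\widehat{f_u}(t\phi)=p^{d_\bi/2}\tr(t\Phi u\mid V_\bi)$.
\end{lem}

\begin{proof}
Composing $u$ with $\sigma^*$ gives a self-correspondence of the constant sheaf on $Y_\bi$.
As $Y_\bi$ is smooth, its Lefschetz--Verdier trace class is $\Gamma_\bi\cap u$; see \cite[\S A.4]{YZ}.
Its pushforward along $e$ is a map $\sigma^*e_*\Ql\to e_*\Ql$.
Trace classes commute with proper pushforward, and the local terms of a Frobenius correspondence are the traces on stalks \cite[Proposition 1.2.5 and \S\S2.1--2.2]{Var}.
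So $f_u(y)=\tr(\sigma^*u\mid\rH^*(e^{-1}y))$.
For $\nu\in\Lambda^\sigma$, the Grothendieck trace formula on $S_\nu$ and (S1) now give
\[
\sum_{y\in S_\nu\cap\Vv}f_u(y)=\tr(\sigma^*u\mid\rH_c^*(e^{-1}S_\nu))=p^{d_\bi/2+\langle\rho,\nu\rangle}\tr(\Phi u\mid V_\bi(\nu)).
\]
The weights with $\sigma\nu\neq\nu$ do not contribute to the trace of $t\Phi u$.
\end{proof}

\subsection{Cycles and cohomology classes}

Let $\bi,\bj$ be any types, and consider $\hH$-equivariant maps
\[
a\colon V_\bi\otimes V\to V_{\sigma\bi},\qquad b\colon V_\bj\to V\otimes V_{\sigma\bj}.
\]
For $h\in\hH$, define the partial traces
\[
\chi_a(h\phi)=\tr_{V_\bi}(h\Phi\circ a)\in V^*,\qquad\chi_b(h\phi)=\tr_{V_\bj}((1\otimes h\Phi)\circ b)\in V .
\]

\begin{constr}
By (S2), $a$ is a cycle of dimension $d_\bi+r$ on $A=Y_{\bi\mm}\times_{\Gr}Y_{\sigma\bi}$.
Let $A'\subset A$ be the preimage of the graph of $\sigma$ under $A\to Y_\bi\times Y_{\sigma\bi}$.
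Then $\Gamma_\bi\cap a\in\rH_{2r}(A')$.
Remembering only the chain of type $\mm$ gives a map $A'\to X$.
We let $z_a\in M$ be the pushforward of $\Gamma_\bi\cap a$.
It is $J_0$-invariant, so it defines a $J$-equivariant map $z_a\colon\Ql[\Vv]\to M$.
\end{constr}

\begin{constr}\label{eta}
Let $S$ be a variety with a chain $\Ee_0\dashrightarrow\cdots\dashrightarrow\Ee_n$ of $L^+H$-torsors of type $\mm$, that is, with a map $S\to[L^+H\backslash Y_\mm]$.
Let $\pi\colon Q\to S$ be the bundle of chains of type $\bj$ starting at $\Ee_0$.
Let $Q'\to S$ be the bundle of chains of type $\sigma\bj$ starting at $\Ee_n$.
There is a natural map
\[
Q\times_SQ'\to[L^+H\backslash(Y_\bj\times Y_{\mm\,\sigma\bj})],
\]
in which $L^+H$ may be replaced by a finite-dimensional quotient.
By (S2), $b$ is an invariant cycle of codimension $d_\bj+r$ on the smooth variety $Y_\bj\times Y_{\mm\,\sigma\bj}$.
Its equivariant class pulls back to a class $[b]$ on $Q\times_SQ'$, with supports in the locus where the two chains have the same endpoint.

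Suppose now that the chain is a \emph{shtuka}, meaning that we are given $\Ee_n\cong\sigma^*\Ee_0$.
Then Frobenius is an $S$-morphism $Q\to Q'$; let $\iota\colon Q\to Q\times_SQ'$ be its graph.
We obtain
\[
\theta_b=\iota^*[b]\in\rH_F^{2(d_\bj+r)}(Q),
\]
where $F\subset Q$ is the closed locus of chains whose endpoint is fixed by Frobenius.
This construction commutes with base change in $S$.

For $S=X$, the endpoint gives an open and closed decomposition $F=\bigsqcup_{y\in\Vv}F_y$.
Let $\theta_{b,y}$ be the part of $\theta_b$ supported on $F_y$, and put $\eta_{b,y}=\pi_*\theta_{b,y}\in\rH^{2r}(X)$.
A given component of $X$ meets only finitely many $\pi(F_y)$.
We thus get a $J$-equivariant map
\[
\eta_b\colon M\to\Ql[\Vv],\qquad z\mapsto\sum_y\langle z,\eta_{b,y}\rangle\,y .
\]
\end{constr}

\begin{prop}\label{formula}
The value of $\eta_bz_a\in\Hh_{\ad}$ at a parameter $s$ is $p^{(d_\bi+d_\bj)/2}\langle\chi_a(s),\chi_b(s)\rangle$.
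\end{prop}

\begin{proof}
Let $u=(a\otimes1)(1\otimes b)\colon V_{\bi\bj}\to V_{\sigma(\bi\bj)}$.
Expand $a=\sum_la_l\otimes v_l^*$ and $b=\sum_lv_l\otimes b_l$ in dual bases of $V^*$ and $V$.
Then $u=\sum_la_l\otimes b_l$, so $\tr(t\Phi u)=\langle\chi_a(s),\chi_b(s)\rangle$ for $s=t\phi$.
By Lemma~\ref{lefschetz}, it remains to show that $f_u(y)=\langle z_a,\eta_{b,y}\rangle$.

The variety $A$ carries a chain of type $\mm$, so we have bundles $Q$ and $Q'$ over it.
Put $Y_1=Y_{\bi\bj}$, $Y_2=Y_{\bi\mm\,\sigma\bj}$ and $Y_3=Y_{\sigma(\bi\bj)}$.
Then
\[
R:=Q\times_AQ'=A\times_{Y_\bi\times Y_{\sigma\bi}}(Y_1\times Y_3)=(Y_1\times_{Y_\bi}Y_2)\times_{Y_2}Q'.
\]
Write $\pi_R\colon R\to A$ and $q\colon R\to Y_1\times Y_3$ for the projections.
By (S2), $1\otimes b$ is the cycle dual to $[b]$ on the smooth variety $Y_1\times_{Y_\bi}Y_2$, and $a\otimes1$ is the pullback of $a$ to $Q'\subset Y_2\times Y_3$.
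To compose them, we intersect over $Y_2$ and push forward.
As $Y_1\times_{Y_\bi}Y_2$ is a bundle over $Y_2$, intersecting with its fundamental class is pullback to $R$.
Hence
\[
u=q_*([b]\cap\pi_R^*a).
\]

The graph of $\sigma$ in $Y_1\times Y_3$ is cut out in two steps: first on the chain of type $\bi$, then on the chain of type $\bj$.
So capping with $\Gamma_{\bi\bj}$ on $R$ means capping with $\Gamma_\bi$, which gives a class over $A'$, and then with $[\iota]$.
Here $\iota$ is the graph from Construction~\ref{eta} for the shtuka on $A'$.
By \eqref{section},
\[
\Gamma_{\bi\bj}\cap[b]\cap\pi_R^*a=[b]\cap[\iota]\cap\pi_R^*(\Gamma_\bi\cap a)=\iota_*\big(\theta_b\cap\pi^*(\Gamma_\bi\cap a)\big).
\]
These are equalities in $\rH_0$ of the locus $F$ over $A'$.
Take the degree of the part over $y$.
By the projection formula, the left side gives $f_u(y)$, and the right side gives $\langle z_a,\eta_{b,y}\rangle$.
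\end{proof}

\subsection{General parameters}

A parameter $s=t\phi$ is a semisimple element of $\hH\rtimes\langle\phi\rangle$.
Hence its $\hH$-conjugacy class is closed \cite[Theorem 9.2]{Bor}.
Since $\hH$ is simply connected, the centralizer $\hH^s$ is connected reductive \cite[Theorem 8.1]{Ste}, with maximal torus $\hT^\phi$.
In particular, $V^{\hH^s}\subset V^0$.

\begin{lem}\label{span}
As $\bj$ and $b$ vary, the vectors $\chi_b(s)$ span $V^{\hH^s}$.
Likewise, the $\chi_a(s)$ span $(V^*)^{\hH^s}$.
\end{lem}

\begin{proof}
The formula for $\chi_b$ makes sense for any linear map $b$.
By (S3), it defines the first of two $\hH$-equivariant maps
\[
\bigoplus_\bj\Hom_{\Ql}(V_\bj,V\otimes V_{\sigma\bj})\to\Oo(\hH\phi)\otimes V\to\Oo(\hH/\hH^s)\otimes V,
\]
the second being restriction to the conjugacy class of $s$.
In classical types, the sum of the minuscule representations is faithful and self-dual.
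So the matrix coefficients of the $V_\bj$ span $\Oo(\hH)$, and the first map is onto.
The second is onto because the conjugacy class is closed.
Now take $\hH$-invariants, which is exact.
The proof for $a$ is the same.
\end{proof}

\begin{dfn}\label{general}
A parameter $s$ is \emph{general} if $V^{\hH^s}=V^0$.
\end{dfn}

\begin{rmk}\label{explicit}
This is the condition used in \cite{XZ} and \cite[Definition 9.12]{vdH}.
There one asks that $s$ avoid the determinant of the pairing between equivariant functions with values in $V$ and in $V^*$, the central character being removed as in the proof of \cite[Theorem 9.15]{vdH}.
By the proof of Lemma~\ref{span}, this pairing has rank $\dim V^{\hH^s}$ at $s$.

One can also recover the explicit form of the divisor.
For a $\sigma$-orbit $\Oo$ of roots of $\hH$, let $\alpha_\Oo$ be its sum, and let $\epsilon_\Oo=\pm1$ be the scalar by which $\phi^{|\Oo|}$ acts on its root spaces.
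The orbit contributes a root $\alpha|_{\hT^\phi}$, with $\alpha\in\Oo$, to $\hH^s$ exactly when $\alpha_\Oo(t)=\epsilon_\Oo$.
By $\mathfrak{sl}_2$-theory, the corresponding root vector kills $V^0$ exactly when $\zeta_\Oo=\sum_{j\geq1}\dim V|_{\hT^\phi}(j\alpha)$ vanishes.
So $s$ is general if and only if
\[
\prod_\Oo(\alpha_\Oo(t)-\epsilon_\Oo)^{\zeta_\Oo}\neq0 .
\]
This is invariant under $t\mapsto t^{-1}$, so conventions for the Satake isomorphism do not matter.
It also depends only on the character by which $s$ acts on the subalgebra $\Hh^0\subset\Hh_{\ad}$ of functions supported on the neutral component of $\Gr$.
Indeed, the Satake transform of $\Hh^0$ consists of the $W^\sigma$-invariants in the group algebra of the lattice spanned by the $\alpha_\Oo$.
\end{rmk}

By \eqref{free}, each $\eta_b$ is a row vector and each $z_a$ is a column vector of length $N$ over the commutative ring $\Hh_{\ad}$.

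\begin{thm}\label{local}
If $s$ is general, there are $b_1,\dots,b_N$ such that $\det(\eta_{b_1},\dots,\eta_{b_N})\in\Hh_{\ad}$ does not vanish at $s$.
\end{thm}

\begin{proof}
As $\hH^s$ is reductive, its invariants in $V$ and $V^*$ are dual to each other.
By Proposition~\ref{formula} and Lemma~\ref{span}, the matrix $(\eta_bz_a)_{b,a}$ therefore has rank $\dim V^{\hH^s}=N$ at $s$.
So the values at $s$ of the rows $\eta_b$ span $\Ql^N$.
\end{proof}

\section{Tate classes on splitting models}\label{s:global}

We return to the setting of Theorem~\ref{main}.
Let $H$ be the parahoric model of $G_{\ad}$ given by $K_p$; its factors are classical because the datum is of Hodge type.
Then $\hH=(\widehat G_{\mathrm{sc}})^I$.
Let $\mm$ list the components of $\mu^*_{\ad}$ at the embeddings $F_i\to\overline{\IQ}_p$.
Restricting to $\hH$ gives
\[
V_{\mu^*}=V,\qquad V_{\mu_I^*}=V_{|\mm|},\qquad V_{\mu^*}^{\Tate}=V^0,
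\]
the last because $(\sigma-1)\Lambda$ is the kernel of the norm on the permutation module $\Lambda$.

The variety $\Sh^{\can}$ carries a modification $\Ee\dashrightarrow\sigma^*\Ee$ of $L^+H$-torsors, bounded by $|\mm|$.
The splitting model is defined by base change from the splitting local model, whose special fiber is a convolution of minuscule Schubert varieties \cite{PR05,Lev}.
Thus, for the appropriate ordering of $\mm$, the variety $\Sh^{\spl}$ classifies factorizations of this modification as a chain of type $\mm$.
In particular, it carries a shtuka in the sense of Construction~\ref{eta}.

\subsection{The basic locus}

Since $V^0\neq0$, the basic class in $B(G,\mu^*)$ becomes trivial in $B(G_{\ad})$.
As the center is connected, $G(\breve{\IQ}_p)$ surjects onto $G_{\ad}(\breve{\IQ}_p)$.
So this class has a central representative $b_0$, whose $\sigma$-centralizer is $G$.

Put $\Omega=\pi_1(G)_I$ and $\Omega_{\ad}=\pi_0(\Gr)$, and denote classes in these groups by brackets.
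The affine Grassmannian of $G$ is $\Gr\times_{\Omega_{\ad}}\Omega$.
So the affine Deligne--Lusztig variety of $(G,\mu^*,b_0)$ is $X^{\can}\times_{\Omega_{\ad}}\Omega_0$, where
\[
\Omega_0=\{\omega\in\Omega\mid\sigma\omega-\omega=[\mu^*]-[b_0]\}
\]
is a coset of $\Omega^\sigma$.
Put $D=\Omega_0\times\IG(\IA_f^p)/K^p$.

Our first global input is Rapoport--Zink uniformization for the canonical model.
It gives an isomorphism
\begin{equation}\label{unif}
\IG'(\IQ)\backslash(X^{\can}\times_{\Omega_{\ad}}D)\cong Z^{\can},
\end{equation}
compatible with the shtukas and with the prime-to-$p$ Hecke operators.
For PEL data this is \cite[Chapter 6]{RZ}.
In general, isogeny classes are uniformized by \cite[Theorem 4.10.6]{PR24} and \cite[Corollary 6.3]{GLX}.
The basic locus is a single isogeny class by the argument of \cite[Proposition 5.2.12]{HZZ}, with the special point lifts provided by \cite[Theorem 2.2.7]{KZ}.
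By base change, \eqref{unif} also holds with $X$ and $Z^{\spl}$ in place of $X^{\can}$ and $Z^{\can}$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Theorem~\ref{components}, the set of components of $X\times_{\Omega_{\ad}}\Omega_0$ is the disjoint union over $\gamma=(\nu_i)\in\Pp$ of the sets
\[
\Vv_\gamma=\{(y,\omega)\in\Vv\times\Omega_0\mid[y]+[\nu_0]=\omega\text{ in }\Omega_{\ad}\}.
\]
Each is nonempty, because $\omega-[\nu_0]$ is $\sigma$-invariant and $J$ surjects onto $\Omega_{\ad}^\sigma$.
The group $G(\IQ_p)$ surjects onto $\Omega^\sigma$, and $G_{\mathrm{sc}}(\IQ_p)$ is transitive on the points of $\Vv$ in a given component of $\Gr$.
Hence $\Vv_\gamma\cong G(\IQ_p)/K_\gamma$.
Here $K_\gamma$ is the stabilizer of some $y\in\Vv$ in the kernel of the Kottwitz map, and so is a very special parahoric.
The claims now follow from \eqref{unif} and Proposition~\ref{canonical}.
\end{proof}

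The algebra $\Hh^0$ of Remark~\ref{explicit} is also the subalgebra of $\Hh_{K_p}$ supported on the kernel of the Kottwitz map.
It acts on $\Ql[\Vv_\gamma]$ by moving $y$ and fixing $\omega$.
The Satake parameter $t\phi$ of a character of $\Hh_{K_p}$ has $t\in\hT_G^I$, where $\hT_G\subset\widehat G$ is the maximal torus.
The condition of Remark~\ref{explicit} makes sense for such $t$, and again depends only on the restriction of the character to $\Hh^0$.

\subsection{The cycle class map}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For a $J$-module $L$, put $L_D=(L\otimes\Ql[D])_{\IG'(\IQ)}$.
Since $X\times_{\Omega_{\ad}}D$ is open and closed in $X\times D$, uniformization embeds $\rH_{2r}(Z^{\spl})$ in $M_D$, compatibly with $\Hh^0$.
The space $\Ql[\Vv]_D$ has as basis the set $\Sigma=\IG'(\IQ)\backslash(\Vv\times D)$.

Apply Construction~\ref{eta} to $S=\Sh^{\spl}$.
At a geometric point of $F$, the adjoint isocrystal has an integral structure fixed by Frobenius, so it is trivial by Lang's theorem.
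Hence $F$ lies over $Z^{\spl}$.
By uniformization, the endpoint decomposes $F$ into open and closed subsets $F_v$, for $v\in\Sigma$.
Push forward the part of $\theta_b$ supported on $F_v$, to get a class $\eta_{b,v}\in\rH^{2r}(\Sh^{\spl})$.
Over $\delta\in D$, its pullback to $X\times_{\Omega_{\ad}}D$ is the locally finite sum of the $\eta_{b,y}$ with $(y,\delta)\in v$.
Therefore the map $\eta_b\colon M_D\to\Ql[\Vv]_D$ satisfies
\[
\eta_b(z)=\sum_{v\in\Sigma}\langle\cl(z),\eta_{b,v}\rangle\,v\qquad\text{for }z\in\rH_{2r}(Z^{\spl}).
\]

Suppose that $z\neq0$ is $\pi_f$-isotypic and $\cl(z)=0$.
Then $\eta_b(z)=0$ for all $b$.
By Cramer's rule, every $\det(\eta_{b_1},\dots,\eta_{b_N})$ kills $z$.
So all these determinants vanish at the parameter $s$ of any simple quotient of $\Hh_{\ad}z\subset M_D$.
But $s$ and $\pi_p$ agree on $\Hh^0$, so $s$ is general.
This contradicts Theorem~\ref{local}.
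\end{proof}

From now on, $m$ is a sufficiently divisible positive integer, so that $s^m\in\hT_G^I$ for each Satake parameter $s$ of $G$.

\begin{dfn}\label{strong}
The parameter $s$ is \emph{strongly general} if $\lambda(s^m)$ is not a root of unity for any weight $\lambda$ of $V$ outside $V^0$.
\end{dfn}

Our second global input concerns the situation of (3), where the splitting model is smooth and proper.
Let $n(\pi_f)$ be the multiplicity of $\pi_f$ in the semisimple module $\Aa(K_p)$, and let $s_{\pi_p}$ be the parameter of $\pi_p$.
Then
\begin{equation}\label{cohomology}
\sum_i(-1)^i[\rH^i(\Sh^{\spl},\Ql(r))]=\sum_{\pi_p,\pi^p}n(\pi_p\pi^p)\,[\pi^p\otimes V]
\end{equation}
as virtual modules over $\Hh_{K^p}$ and the geometric $p^m$-Frobenius, which acts on $V$ by $s_{\pi_p}^m$.
This is \cite[Theorem 1.1]{SS} together with smooth proper base change.
The multiplicities appearing there equal $n(\pi_f)$ by the trace formula comparison \cite[Theorem 2.2.1]{XZ}.

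\begin{proof}[Proof of Theorem~\ref{main}(3)]
Suppose that $n(\pi_p\pi^p)\neq0$, and put $s=s_{\pi_p}$.
If $\lambda$ is a weight of $V^0$, then $\lambda(s^m)$ is a value of the central character of $\pi_p$.
It is a root of unity, since the center acts on $\Aa(K_p)$ by permuting a finite set.
As $s$ is strongly general, $V^0$ is exactly the sum of the eigenspaces of $s^m$ whose eigenvalues are roots of unity.
So $V^0$ is stable under $\hH^s$.
This group is connected reductive and its maximal torus acts trivially on $V^0$, so it acts trivially itself.
Thus $s$ is general.

The proof of (2) only used that every character of $\Hh^0$ occurring in $\Hh^0z$ is general.
It therefore shows that $\cl$ is injective on the whole $\pi^p$-isotypic part.
The image consists of $\pi^p$-isotypic Tate classes.
As $p$ is split, $G$ is a product of restrictions of scalars of general linear groups, and all $K_\gamma$ are conjugate to $K_p$.
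By (1), the image has dimension
\[
N\cdot\dim\pi^p\cdot\sum_{\pi_p}n(\pi_p\pi^p).
\]
By the Weil conjectures, Frobenius eigenvalues that are roots of unity occur on the left of \eqref{cohomology} only for $i=2r$.
Counting them on the right shows that the space of $\pi^p$-isotypic Tate classes has at most this dimension.
\end{proof}

We end by showing that the groups $K_\gamma$ in part (1) cannot always be replaced by $K_p$.

\begin{ex}\label{counter}
Let $E^+$ be a real quadratic field in which $p$ ramifies.
Let $E_0$ be an imaginary quadratic field in which $p$ is inert, and put $E=E^+E_0$.
Let $\IG$ be the group of similitudes, with rational multiplier, of the split hermitian plane over $E$.
This gives a PEL datum with connected center, and $G_{\ad}=\Res_{E^+_p/\IQ_p}\mathrm{PGL}_2$.
We have $\Pp=\{(0,1,0),(1,0,1)\}$ and $\Pp^{\can}=\{(1,0,1)\}$.
The set $\Vv$ consists of the vertices of a tree.
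As $p$ ramifies in $E^+$, the group $G(\IQ_p)$ preserves their parity.
The two groups $K_\gamma$ are the parahorics $K_0$ and $K_1$ of an even and an odd vertex.
The formulas with a single level would force $\Aa(K_0)\cong\Aa(K_1)$ as $\Hh_{K^p}$-modules.
We show that this fails for small $K^p$.

The group $\IG'$ comes from a totally definite hermitian form $h$.
Let $\chi$ be the quadratic idele class character of $E/E^+$; it is trivial on the ideles of $\IQ$.
To the reflection in a vector $v$, over $\IQ_p$ or over $\IA_f^p$, attach the sign $\chi(h(v,v))$.
This sign is locally constant and invariant under conjugation.
For a rational reflection, the signs at $p$ and away from $p$ agree, by reciprocity and definiteness.
Since $p$ is odd, a reflection in $G(\IQ_p)$ fixes exactly one vertex, whose parity is given by its sign.

Fix a reflection $\delta\in\IG'(\IQ)$ and a small $K^p$ normalized by it.
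Let $\delta$ act on $\IG'(\IQ)\backslash\IG'(\IA_f)/K_iK^p$ through its prime-to-$p$ component.
A fixed point yields an element $\delta'\in\IG'(\IQ)$ that is conjugate into $K_i\times\delta K^p$.
As $K^p$ is small, $\delta'^2=1$, and $\delta'$ is a reflection with the same sign as $\delta$ away from $p$, hence also at $p$.
So fixed points can only exist when $i$ is the parity of the vertex fixed by $\delta$, and in that case $\delta'=\delta$ provides one.
The Hecke operator $\delta K^p$ therefore has positive trace on one of $\Aa(K_0)$, $\Aa(K_1)$, and trace zero on the other.
\end{ex}

\end{document}
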